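\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\pa}{\partial}
\newcommand{\B}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sg}{\mathsf g}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of critical well-posedness for SMCF]{A short proof of global well-posedness in the critical Besov space for the skew mean curvature flow in $\R^d$, $d\ge5$}
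\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Lai, Shao, Zhang and Zhou that the skew mean curvature flow, in the harmonic/Coulomb gauge, is globally well-posed for small data in $\dot B^{d/2-1}_{2,1}(\R^d)$, $d\ge5$. The only dispersive input is one interaction Morawetz inequality, which covers comparable and separated frequencies together. Taking a polar set twice turns this inequality into a Banach space, where the solution is found by contraction. The elliptic variables are obtained by solving for the immersion, so the constraints hold automatically. The argument needs no div-curl lemma, no cancellation in the Gauss term, no bootstrap and no previous local theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{skew mean curvature flow} (SMCF) moves an oriented submanifold of codimension two by its mean curvature vector $\mathbf H$, turned through a right angle in the normal plane. For immersions $F(t):\R^d\to\R^{d+2}$ it reads
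\begin{equation}\label{smcf}
(\pa_tF)^\perp=J(F)\mathbf H(F).
\end{equation}
For $d=1$ this is the vortex filament equation, which Hasimoto \cite{Has} related to the cubic Schr\"odinger equation. In higher dimensions it models vortex membranes \cite{Khe} and is a quasilinear Schr\"odinger system.

Lai, Shao, Zhang and Zhou \cite[Theorem 1.1]{LSZZ} proved global well-posedness for small data of critical regularity when $d\ge5$. We give a simpler proof of their theorem, using no result from their paper.

\subsection{Scaling and gauge freedom}
The scaling $F\mapsto\mu^{-1}F(\mu^2t,\mu x)$ preserves \eqref{smcf}, and it preserves the norm of the curvature in $\dot B^s_{2,1}$ for $s=\frac d2-1$. Equation \eqref{smcf} determines neither the coordinates nor a frame of the normal bundle. As in \cite{HT,LSZZ}, we take harmonic coordinates and a Coulomb frame.

\subsection{Known results}
Song and Sun \cite{SS} and Song \cite{So} constructed local solutions for compact submanifolds. Huang and Tataru \cite{HT} introduced the formulation used here and proved local well-posedness for small data in $H^\sigma$, $\sigma>d/2$, $d\ge4$. Huang, Li and Tataru \cite{HLT} obtained global solutions at a subcritical regularity. Ifrim and Tataru \cite{IT} treated general cubic quasilinear Schr\"odinger flows down to any regularity more than half a derivative above scaling.

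The critical regularity was reached in \cite{LSZZ}. That proof bootstraps five families of bounds. It uses a div-curl lemma for separated frequencies, an anisotropic Morawetz estimate for comparable ones, and a cancellation in the Gauss equation. The scheme is then repeated for differences, and smooth solutions are supplied by the local theory. Shao, Zhang and Zhou \cite{SZZ} have since covered all $d\ge3$ in a modified heat gauge, again by a bootstrap with div-curl estimates, Morawetz estimates and a curvature cancellation. We make no claim for $d=3,4$.

\subsection{The harmonic/Coulomb formulation}
We recall the setting of \cite[Section 2]{HT}. Let $F_\alpha=\pa_\alpha F$, $g_{\alpha\beta}=F_\alpha\cdot F_\beta$ and $h^{\alpha\beta}=g^{\alpha\beta}-\delta^{\alpha\beta}$. Given an oriented orthonormal normal frame $(\mathbf n_1,\mathbf n_2)$, put $m=\mathbf n_1+\I\mathbf n_2$ and
\[
\lambda_{\alpha\beta}=\pa_\alpha F_\beta\cdot m,\quad \psi=g^{\alpha\beta}\lambda_{\alpha\beta},\quad A_\alpha=\pa_\alpha\mathbf n_1\cdot\mathbf n_2,\quad \nabla^A=\nabla+\I A.
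\]
The Gauss, Codazzi and Ricci identities give
\begin{equation}\label{GCR}
\begin{gathered}
\Ric_{\gamma\sigma}=\Re(\lambda_{\gamma\sigma}\bar\psi-\lambda_{\alpha\gamma}\bar\lambda^\alpha_\sigma),\qquad
\nabla^A_\alpha\lambda_{\beta\gamma}=\nabla^A_\beta\lambda_{\alpha\gamma},\\
\pa_\alpha A_\beta-\pa_\beta A_\alpha=\Im(\lambda_\alpha^\gamma\bar\lambda_{\beta\gamma}).
\end{gathered}
\end{equation}
With a tangential velocity $V$ and a rotation speed $B$, the flow becomes
\begin{equation}\label{vel}
\pa_tF=\Re(\I\psi\bar m)+V^\gamma F_\gamma,\qquad \pa_t\mathbf n_1\cdot\mathbf n_2=B.
\end{equation}
In any gauge, and for any $V$ and $B$, the first variations along \eqref{vel} are
\begin{equation}\label{evol}
\begin{gathered}
\pa_tg_{\alpha\beta}=G_{\alpha\beta}:=2\Im(\psi\bar\lambda_{\alpha\beta})+\nabla_\alpha V_\beta+\nabla_\beta V_\alpha,\\
\pa_tA_\alpha-\pa_\alpha B=E_\alpha:=\Re(\lambda_\alpha^\gamma\overline{\nabla^A_\gamma\psi})-\Im(\lambda_\alpha^\gamma\bar\lambda_{\gamma\sigma})V^\sigma,\\
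(\pa_t+\I B)\lambda_\alpha^\sigma+\lambda_\alpha^\gamma\big(\Im(\psi\bar\lambda_\gamma^\sigma)+\nabla_\gamma V^\sigma\big)=\nabla^A_\alpha\big(\I\nabla^{A,\sigma}\psi+\lambda^\sigma_\gamma V^\gamma\big).
\end{gathered}
\end{equation}
With $\sg^{\alpha\beta}=\sqrt{\det g}\,g^{\alpha\beta}$, the harmonic and Coulomb conditions are
\begin{equation}\label{gauge}
\pa_\alpha\sg^{\alpha\beta}=0,\qquad \pa_\alpha(\sg^{\alpha\beta}A_\beta)=0.
\end{equation}
Under \eqref{gauge}, the trace of the last equation in \eqref{evol} is
\begin{equation}\label{schr}
\begin{aligned}
\I\pa_t\psi+g^{\alpha\beta}\pa_\alpha\pa_\beta\psi={}&\I(V-2A)^\alpha\pa_\alpha\psi-\I\lambda^\gamma_\sigma\Im(\psi\bar\lambda^\sigma_\gamma)\\
&+(B+A_\alpha A^\alpha-V_\alpha A^\alpha)\psi.
\end{aligned}
\end{equation}
It is coupled to the following elliptic system, in which $\Ric$ abbreviates the quadratic expression in \eqref{GCR}:
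\begin{equation}\label{ell}
\left\{\begin{aligned}
&\nabla^A_\alpha\lambda_{\beta\gamma}=\nabla^A_\beta\lambda_{\alpha\gamma},\qquad\nabla^{A,\alpha}\lambda_{\alpha\beta}=\nabla^A_\beta\psi,\\
&g^{\alpha\beta}\pa_\alpha\pa_\beta g_{\gamma\sigma}=-\pa_\gamma g^{\alpha\beta}\pa_\beta g_{\alpha\sigma}-\pa_\sigma g^{\alpha\beta}\pa_\beta g_{\alpha\gamma}+\pa_\gamma g_{\alpha\beta}\pa_\sigma g^{\alpha\beta}\\
&\hspace{7em}+2g^{\alpha\beta}\Gamma_{\sigma\alpha,\nu}\Gamma^\nu_{\beta\gamma}-2\Ric_{\gamma\sigma},\\
&\nabla^\gamma\nabla_\gamma A_\alpha=\Ric_\alpha^\sigma A_\sigma+\nabla^\gamma\Im(\lambda_\gamma^\sigma\bar\lambda_{\alpha\sigma}),\\
&\nabla^\alpha\nabla_\alpha V^\gamma=-2\nabla_\alpha\Im(\psi\bar\lambda^{\alpha\gamma})-\Ric^\gamma_\sigma V^\sigma+G^{\alpha\beta}\Gamma^\gamma_{\alpha\beta},\\
&\nabla^\gamma\nabla_\gamma B=-\nabla^\gamma E_\gamma+G^{\beta\gamma}\pa_\beta A_\gamma.
\end{aligned}\right.
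\end{equation}
The equations for $\lambda,g,A$ follow from \eqref{GCR} and \eqref{gauge}. Those for $V$ and $B$ say that \eqref{gauge} is stationary along \eqref{evol}. Indeed, given \eqref{GCR} and \eqref{gauge}, expanding the divergences shows that they are equivalent to
\begin{equation}\label{VB}
\pa_\alpha\dot\sg^{\alpha\beta}=0,\qquad\pa_\alpha\big(\sg^{\alpha\beta}(\pa_\beta B+E_\beta)+\dot\sg^{\alpha\beta}A_\beta\big)=0,
\end{equation}
where $\dot\sg^{\alpha\beta}=\sqrt{\det g}\,(\frac12g^{\alpha\beta}G^\gamma_\gamma-G^{\alpha\beta})$.

For small $\psi\in\dot B^s_{2,1}$, the system \eqref{ell} has exactly one small solution $(\lambda,h,V,A,B)$ vanishing at infinity (Proposition \ref{p:ell}). A \emph{solution} of \eqref{schr}--\eqref{ell} on an interval $I$ means a small $\psi\in C(I;\dot B^s_{2,1})$ that satisfies \eqref{schr} with these coefficients.

\subsection{One bilinear estimate and a space adapted to it}
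Three observations shorten the proof. The first concerns the quantity
\begin{equation}\label{defI}
\cI(v,z)^2=\iiint\frac{|v(t,x)|^2|z(t,y)|^2}{|x-y|^3}\,dx\,dy\,dt.
\end{equation}
One virial identity gives $\cI(v,z)^2\lesssim\mu^2/\rho$ for unit waves of any frequencies $\mu\le\rho$, even if they travel on different metrics. This replaces both space-time estimates of \cite{LSZZ}. For $d\ge5$ the kernel $|x|^{-3}$ also dominates the kernel of $\Delta^{-1}P_{\le1}$, so high--high interactions need no cancellation.

Second, a bilinear estimate concerns pairs of functions, and is usually propagated by a bootstrap over all pairs of unknowns. We convert it into a norm (Lemma \ref{l:polar}). Every wave has bounded norm, and any two functions of bounded norm obey the estimate. The resulting spaces have the usual product rules and do not depend on the solution.

Third, we do not solve the overdetermined system \eqref{ell} and then verify its constraints. We solve $g^{\alpha\beta}\pa_\alpha\pa_\beta F=\Re(\psi\bar m)$ for the immersion, and the constraints become identities.

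Several ingredients are known. The interaction Morawetz method is due to \cite{CKSTT}, and \eqref{defI} appears in its higher-dimensional form \cite{TVZ}. The tensor product and bilinear versions come from \cite{CGT,PV}; see \cite{Dod} for an application to Schr\"odinger maps in Besov spaces. The closest antecedent of our bilinear estimate is in \cite{IT}, from which we take the covariant momentum and the idea of measuring sources in $L^1_{t,x}$ against the solution. From \cite{LSZZ} we take the plan of estimating differences one derivative lower, recovering the lost derivative from the elliptic equations.

Contraction in a weaker norm is Kato's scheme, used for such equations in \cite{MMT,HT}. Our continuity argument follows \cite{BS}, with weights in the role of the frequency envelopes of \cite{Tao}. Spaces designed to inherit bilinear estimates are familiar for constant coefficients (see \cite{Bej}), but we have not seen the construction of Lemma \ref{l:polar} used for this purpose.

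\subsection{Main results}

\begin{theorem}\label{thm}
Let $d\ge5$ and $s=\frac d2-1$. There are constants $0<\varepsilon\ll\varepsilon_1\ll1$ such that the following holds whenever $\|\psi_0\|_{\dot B^s_{2,1}}\le\varepsilon$.
\begin{enumerate}
\item[(i)] The system \eqref{schr}--\eqref{ell} has a solution $\psi\in C(\R;\dot B^s_{2,1})$ with $\psi(0)=\psi_0$. It satisfies \eqref{GCR}, \eqref{gauge} and the evolution equations \eqref{evol}. There are numbers $c_\rho$, with $\sum c_\rho\lesssim\|\psi_0\|_{\dot B^s_{2,1}}$, such that for all dyadic $\mu\le\rho$ and all $R>0$,
\begin{equation}\label{class}
\begin{gathered}
\|P_\rho\psi\|_{L^\infty_tL^2_x}\le\rho^{-s}c_\rho,\\
\frac1{R^3}\iiint_{|x-y|\le R}|P_\mu\psi(t,x)|^2|P_\rho\psi(t,y)|^2\le\mu^{2-2s}\rho^{-1-2s}c_\mu^2c_\rho^2.
\end{gathered}
\end{equation}
\item[(ii)] If a solution on a compact interval $I\ni0$ has data $\psi_0$ and obeys \eqref{class} on $I$ with $\sum c_\rho\le\varepsilon_1$, then it equals $\psi$ on $I$.
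\item[(iii)] The map $\psi_0\mapsto\psi$ is continuous into $C(I;\dot B^s_{2,1})$ for every compact $I$, and $\|\psi-\psi'\|_{L^\infty(\R;\dot B^{s-1}_{2,1})}\lesssim\|\psi_0-\psi_0'\|_{\dot B^{s-1}_{2,1}}$.
\item[(iv)] For $0\le\sigma\le2$ we have $\|\psi\|_{L^\infty(\R;\dot B^{s+\sigma}_{2,1})}\lesssim\|\psi_0\|_{\dot B^{s+\sigma}_{2,1}}$.
\end{enumerate}
\end{theorem}

The class in (ii) contains the solution class of \cite{LSZZ}; see Remark \ref{r:class}.

\begin{corollary}\label{cor}
The solution $\psi$ is the complex mean curvature of a global solution $F$ of \eqref{smcf}, in harmonic coordinates and a Coulomb frame.
\end{corollary}

Putting an arbitrarily parametrized initial surface into this gauge is a separate fixed-time problem, treated in \cite{HT,LSZZ}, which we do not revisit. Besides the identities recalled above, we quote only the classical Besov product rules and the solvability of linear Schr\"odinger equations with smooth coefficients.

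\section{Preliminaries}

\subsection{Notations}
The letters $\mu,\nu,\rho$ denote dyadic numbers. The Littlewood--Paley piece $f_\mu=P_\mu f$ has spatial spectrum in $\mu/2\le|\xi|\le2\mu$. We put $f_{\ll\rho}=\sum_{\mu\le\rho/16}f_\mu$ and $f_{\gtrsim\rho}=f-f_{\ll\rho}$. Bony's decomposition is
\[
fv=T_fv+T_vf+R(f,v),\qquad T_fv=\sum_\nu f_{\ll\nu}v_\nu,\quad R(f,v)=\sum_{\nu\sim\nu'}f_\nu v_{\nu'}.
\]
We write $\pa$ for spatial derivatives, and $\cR_{-l}$ for any matrix of Fourier multipliers that are smooth away from $0$ and homogeneous of degree $-l$. The symbol $L^2$ without a subscript means $L^2_{t,x}$. Functions on a time interval are extended by zero when norms are taken. The small constants are chosen so that $\varepsilon\ll\varepsilon_1\ll\eta\ll\eta_0\ll1$.

Let $K_\mu(x)=\mu^d\langle\mu x\rangle^{-2d}$ and $M_\mu f=(K_\mu*|f|^2)^{1/2}$. We use freely that $K_\mu*K_\nu\lesssim K_\mu$ for $\mu\lesssim\nu$, and that
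\begin{equation}\label{basic}
\begin{gathered}
|P_\mu\cR_{-l}f|\lesssim\mu^{-l}K_\mu*|f|,\qquad K_\mu*|fv|\le M_\mu f\,M_\mu v,\\
M_\mu f\le\mu^{d/2}\|f\|_{L^2_x}.
\end{gathered}
\end{equation}
If $f$ has spectrum in $|\xi|\lesssim\mu$, then $|\pa^nf|\lesssim\mu^nK_\mu*|f|\lesssim\mu^nM_\mu f$.

\subsection{The interaction norm and waves}
Since $K_\mu*|x|^{-3}\lesssim|x|^{-3}$ and $\sum_\mu\mu^{3-d}K_\mu(x)\lesssim|x|^{-3}$, the quantity \eqref{defI} satisfies
\begin{gather}
\cI(M_\mu f,z)\lesssim\cI(f,z),\tag{I1}\\
\sum_{\mu\le\nu}\mu^{-l}\|M_\mu f\cdot z\|_{L^2}^2\lesssim\nu^{d-3-l}\,\cI(f,z)^2,\qquad l=0,1,2.\tag{I2}
\end{gather}
In (I2) we used $l\le d-3$.

\begin{definition}
A \emph{$\rho$-wave} is an absolutely continuous function $z$ from a compact time interval to $L^2_x$, with spectrum in $\rho/2\le|\xi|\le2\rho$, together with a real symmetric Lipschitz matrix $g=(g^{\alpha\beta}(t,x))$ such that $|g-\Id|\le\eta_0$ and $g$ has spectrum in $|\xi|\le\rho$. With $f=(\I\pa_t+\pa_\alpha g^{\alpha\beta}\pa_\beta)z$, its \emph{size} $[z]_\rho$ is given by
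\[
[z]_\rho^2=\|z\|^2_{L^\infty_tL^2_x}+\iint|f|\,M_\rho z+\iint\big(\rho|\pa g|+|\pa_tg|\big)(M_\rho z)^2.
\]
\end{definition}

Set $\Theta(\mu,\rho)=\min(\mu,\rho)\max(\mu,\rho)^{-1/2}$. The following estimate is proved in Appendix \ref{app}.

\begin{proposition}\label{p:mor}
For every $\mu$-wave $v$ and every $\rho$-wave $z$,
\[
\cI(v,z)\lesssim\Theta(\mu,\rho)\,[v]_\mu[z]_\rho.
\]
\end{proposition}

\subsection{Function spaces}

\begin{lemma}\label{l:polar}
Let $\mathcal W_\rho$ be sets of functions in the unit ball of $L^\infty_tL^2_x$ such that $\cI(v,z)\lesssim\Theta(\mu,\rho)$ for $v\in\mathcal W_\mu$ and $z\in\mathcal W_\rho$. Then there are complete norms $S_\mu$ with the following properties.
\begin{enumerate}
\item[(S1)] $\|f\|_{S_\mu}$ dominates $\|f\|_{L^\infty_tL^2_x}$, is monotone in $|f|$, and is lower semicontinuous under weak $L^2_{\rm loc}$ convergence. Moreover $\|M_\nu f\|_{S_\mu}\lesssim\|f\|_{S_\mu}$ for all $\nu$.
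\item[(S2)] $\|f\|_{S_\mu}\le\max(\mu/\nu,\nu/\mu)\|f\|_{S_\nu}$.
\item[(S3)] $\cI(f,z)\lesssim\Theta(\mu,\rho)\|f\|_{S_\mu}\|z\|_{S_\rho}$.
\item[(S4)] $\|z\|_{S_\rho}\le2$ for $z\in\mathcal W_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\begin{align*}
\|f\|_{S^\circ_\mu}&=\|f\|_{L^\infty_tL^2_x}+\sup_\rho\ \sup_{z\in\mathcal W_\rho}\ \cI(f,z)/\Theta(\mu,\rho),\\
\|f\|_{S_\mu}&=\|f\|_{L^\infty_tL^2_x}+\sup_\rho\sup_{\|z\|_{S^\circ_\rho}\le1}\cI(f,z)/\Theta(\mu,\rho).
\end{align*}
For fixed $z$, $\cI(\cdot,z)$ is a weighted $L^2$ norm. This and (I1) give (S1) and completeness. Property (S2) holds because $\Theta$ changes by a factor of at most $2$ when $\mu$ is doubled. Property (S4) follows from the symmetry of $\cI$ and $\Theta$. By hypothesis $\mathcal W_\rho$ is bounded in $S^\circ_\rho$, so $\|\cdot\|_{S^\circ_\rho}\lesssim\|\cdot\|_{S_\rho}$, and (S3) follows.
\end{proof}

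We take $\mathcal W_\rho$ to be the set of all $\rho$-waves of size at most one, as Proposition \ref{p:mor} allows. Thus $\|z\|_{S_\rho}\le2[z]_\rho$. Choosing $g=\Id$ and using the mass identity, we get in particular
\begin{equation}\label{flat}
\|z\|_{S_\rho}\lesssim\|z(t_0)\|_{L^2_x}+\|(\I\pa_t+\Delta)z\|_{L^1_tL^2_x}
\end{equation}
for $z$ with spectrum in $\rho/2\le|\xi|\le2\rho$ and any $t_0$ in its time interval.

We index spaces by \emph{degree}: $h$ has degree $0$, the fields $\psi,\lambda,V,A$ have degree $1$, $B$ has degree $2$, and $\pa$ adds one. Fix weights $\omega_\mu\ge1$ with $\omega_\mu\le\omega_{2\mu}\le4\omega_\mu$, and set
\begin{align*}
\|f\|_{\B_k}&=\sum\omega_\mu\mu^{\frac d2-k}\|f_\mu\|_{L^2_x},&\|f\|_{X_k}&=\sum\omega_\mu\mu^{\frac d2-k}\|f_\mu\|_{S_\mu},\\
\|f\|_{Z_k}&=\sum\omega_\mu\mu^{\frac d2+1-k}\|f_\mu\|_{L^2},&\|f\|_{N_k}&=\sum\omega_\mu\mu^{\frac d2-k}\|f_\mu\|_{S_\mu^*},
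\end{align*}
where $\|f\|_{S^*_\mu}=\sup\{\iint|fz|:\|z\|_{S_\mu}\le1\}$. Elements of these spaces satisfy $f=\sum f_\mu$, which encodes vanishing at infinity. Solutions will lie in $X_k$ and sources in $N_k\supset L^1_t\B_k$. Coefficients will be measured by
\[
\|e\|_{Y_k}=\|e\|_{Z_k}+\sup_\rho\sup_{\|z\|_{S_\rho}\le1}\rho^{2-k}\iint e^\sharp_\rho\,|z|^2,\qquad e^\sharp_\rho=\sum_{\mu\le\rho}K_\mu*|e_\mu|.
\]
Note that $K_\rho*|e_{\ll\rho}|\lesssim e^\sharp_\rho$, and that $\pa$ raises the index of each space by one.

For $\omega=1$ we have $\B_1=\dot B^s_{2,1}$. Other weights are needed only in Subsection \ref{s:cont}. No constant depends on $\omega$, and we leave it out of the proofs. This is harmless: the output frequency of a product is at most a constant times the larger input frequency, so that input can carry the weight.

\section{Nonlinear estimates}\label{s:non}

This section uses only (I1), (I2) and (S1)--(S3). By (I2) and (S3),
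\begin{equation}\label{key0}
\|M_\mu f\cdot z\|_{L^2}\lesssim\mu^{\frac{d-1}2}\rho^{-\frac12}\|f\|_{S_\mu}\|z\|_{S_\rho},\qquad\mu\lesssim\rho.
\end{equation}
Since $M_\nu f_\mu\lesssim M_\mu f_\mu$ for $\mu\lesssim\nu$, summing over $\mu$ gives
\begin{equation}\label{key}
\|M_\nu f_{\lesssim\nu}\cdot z\|_{L^2}\lesssim\nu^{j-\frac12}\rho^{-\frac12}\|f\|_{X_j}\|z\|_{S_\rho},\qquad\nu\lesssim\rho,\quad j\ge1.
\end{equation}

\begin{lemma}\label{l:alg}
Let $j,k\ge0$. Multiplication is bounded
\begin{enumerate}
\item[(a)] from $\B_j\times\B_k$ to $\B_{j+k}$ if $j+k\le4$, and from $X_0\times Z_4$ to $Z_4$;
\item[(b)] from $X_j\times X_k$ to $X_{j+k}$ if $j+k\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the classical rule $\dot B^{s_1}_{2,1}\cdot\dot B^{s_2}_{2,1}\subset\dot B^{s_1+s_2-d/2}_{2,1}$ for $s_1,s_2\le d/2$ and $s_1+s_2>0$, and its version with time norms taken on each dyadic block \cite[Chapter 2]{BCD}.

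In (b), the paraproducts are bounded using $\|f_{\ll\nu}\|_{L^\infty}\lesssim\nu^j\|f\|_{X_j}$. For $\mu\lesssim\nu\sim\nu'$, \eqref{basic}, (S1) and (S2) give
\[
\|P_\mu(f_\nu v_{\nu'})\|_{S_\mu}\lesssim\mu^{\frac d2}\,\frac\nu\mu\,\|f_\nu\|_{S_\nu}\|v_{\nu'}\|_{S_{\nu'}}.
\]
After normalization this leaves the summable factor $(\mu/\nu)^{d-1-j-k}$.
\end{proof}

In particular $\B_0$ and $X_0$ are Banach algebras, so analytic functions act on their small elements.

We shall also use the following \emph{Neumann principle}. Suppose $w=\mathcal Tw+f$, and $w$ lies in a space on which $\|\mathcal T\|\le\frac12$. Then $w=\sum\mathcal T^nf$. Hence $\|w\|\le2\|f\|$ in every one of our norms for which $\|\mathcal T\|\le\frac12$, whether or not $\|w\|$ was known to be finite.

The next lemma says that quadratic expressions are good coefficients.

\begin{lemma}\label{l:quad}
Let $j,k\ge0$ and $l\in\{0,1,2\}$, with $l+1\le n:=j+k\le4$. Then
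\[
\|\cR_{-l}R(f,v)\|_{Y_{n-l}}\lesssim\|f\|_{X_j}\|v\|_{X_k}.
\]
If $j\ge1$, the same holds for $T_fv$. If $j,k\ge1$, it therefore holds for $fv$.
\end{lemma}

\begin{proof}
Let $\|f\|_{X_j}=\|v\|_{X_k}=1$ and $\|z\|_{S_\rho}\le1$. The numbers $\gamma_\nu=\nu^{d/2-k}\|v_\nu\|_{S_\nu}$ are summable.

For $T_fv$, \eqref{key} gives $\|f_{\ll\nu}v_\nu\|_{L^2}\lesssim\nu^{n-1-d/2}\gamma_\nu$, which is the $Z_n$ bound. For $\nu\lesssim\rho$, \eqref{key0} and \eqref{key} give
\begin{align*}
\nu^{-l}\iint\big(K_\nu*|f_{\ll\nu}v_\nu|\big)|z|^2&\le\nu^{-l}\|M_\nu f_{\ll\nu}\cdot z\|_{L^2}\|M_\nu v_\nu\cdot z\|_{L^2}\\
&\lesssim\nu^{n-l-1}\rho^{-1}\gamma_\nu\lesssim\rho^{n-l-2}\gamma_\nu.
\end{align*}

For $R(f,v)$, let $\mu\lesssim\nu\sim\nu'$. By (I1), (I2) and (S3),
\[
\|P_\mu(f_\nu v_{\nu'})\|_{L^2}\lesssim\|M_\mu f_\nu\,M_\mu v_{\nu'}\|_{L^2}\lesssim\mu^{\frac{d-3}2}\nu^{\frac12+n-d}\gamma_{\nu'}.
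\]
Its contribution to the $Z_n$ norm is $(\mu/\nu)^{d-1/2-n}\gamma_{\nu'}$, which is summable. Finally put $\kappa=\min(\nu,\rho)$. The Cauchy--Schwarz inequality, (I2) and (S3) give
\begin{align*}
\sum_{\mu\lesssim\kappa}\mu^{-l}\iint\big(K_\mu*|f_\nu v_{\nu'}|\big)|z|^2&\lesssim\kappa^{d-3-l}\,\cI(f_\nu,z)\,\cI(v_{\nu'},z)\\
&\lesssim\kappa^{d-1-l}\rho^{-1}\nu^{n-d}\gamma_{\nu'}\le\rho^{n-l-2}\gamma_{\nu'}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:ell}
Let $\|a\|_{X_0}\lesssim\eta$, $l\in\{1,2\}$, and $w=\cR_{-l}(a\,\pa^lw)+f$.
\begin{enumerate}
\item[(a)] If $k\in\{1,2\}$, then $\|w\|_{Y_k}\lesssim\|w\|_{X_k}+\|f\|_{Y_k}$.
\item[(b)] If $l=1$ and $w\in X_2$, then $\|w\|_{Y_3}\lesssim\|f\|_{Y_3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $\mathcal T=\cR_{-l}T_a\pa^l$ satisfies
\[
|P_\mu\mathcal Tw|\lesssim\eta\sum_{\nu\sim\mu}K_\nu*|w_\nu|.
\]
So it has norm $O(\eta)$ on $X_k$ and on $Y_k$. By Lemma \ref{l:quad}, the remaining terms $\cR_{-l}(T_{\pa^lw}a+R(a,\pa^lw))$ have $Y_k$ norm $\lesssim\eta\|w\|_{X_k}$. Apply the Neumann principle.

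(b) By Lemma \ref{l:alg}, $w\mapsto\cR_{-1}(a\,\pa w)$ has norm $O(\eta)$ on $X_2$ and on $Z_3$. Hence $\|w\|_{Z_3}\lesssim\|f\|_{Z_3}$. The $Z_3$ norm controls the $Y_3$ norm, because for $\mu\le\rho$ and $\|z\|_{S_\rho}\le1$,
\[
\iint(K_\mu*|w_\mu|)|z|^2\le\|w_\mu\|_{L^2}\|(M_\mu z)^2\|_{L^2}\lesssim\mu^{\frac{d-3}2}\rho^{\frac12}\|w_\mu\|_{L^2}\le\rho\,\mu^{\frac d2-2}\|w_\mu\|_{L^2}.\qedhere
\]
\end{proof}

The last lemma says that a coefficient times a solution is a good source.

\begin{lemma}\label{l:src}
Let $j\ge1$, $k\ge0$ and $j+k\le4$. Then
\begin{gather}
\sum_\rho\omega_\rho\rho^{\frac d2+2-j-k}\|P_\rho(e_{\gtrsim\rho}v)\|_{S^*_\rho}\lesssim\|e\|_{Z_k}\|v\|_{X_j},\label{high}\\
\|ev\|_{N_{j+k-2}}\lesssim\|e\|_{Y_k}\|v\|_{X_j}.\label{src}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|z\|_{S_\rho}\le1$, and note that $\iint|P_\rho f||z|\lesssim\iint|f|M_\rho z$. The product in \eqref{high} consists of terms $e_\nu v_{\lesssim\rho}$ with $\nu\sim\rho$, and terms $e_\nu v_{\nu'}$ with $\nu\sim\nu'\gg\rho$. We place $e_\nu$ in $L^2$. For the first kind, \eqref{key} gives
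\[
\|v_{\lesssim\rho}M_\rho z\|_{L^2}\lesssim\rho^{j-1}\|v\|_{X_j},
\]
as required. For the second kind, \eqref{key0} gives
\[
\|v_{\nu'}M_\rho z\|_{L^2}\lesssim\rho^{\frac{d-1}2}\nu^{-\frac12}\|v_{\nu'}\|_{S_{\nu'}},
\]
which leaves the summable factor $(\rho/\nu)^{d+3/2-j-k}$. This proves \eqref{high}.

For \eqref{src} it remains to bound $P_\rho(e_{\ll\rho}v)$. By Cauchy--Schwarz and the definition of $Y_k$,
\begin{equation}\label{low}
\iint e^\sharp_\rho\,M_\rho v_{\sim\rho}\,M_\rho z\lesssim\rho^{k-2}\|e\|_{Y_k}\|v_{\sim\rho}\|_{S_\rho}.
\end{equation}
Summing over $\rho$ completes the proof.
\end{proof}

\section{Energy and bilinear estimates}\label{s:lin}

On a compact interval $I\ni0$, consider the operator
\[
Lu=\I\pa_tu+\pa_\alpha(g^{\alpha\beta}\pa_\beta u)+\mathcal Pu,\qquad\mathcal Pu=b\cdot\pa u+cu+c'\bar u.
\]
We assume that $h=(g^{\alpha\beta})-\Id$ is real and symmetric, and that
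\begin{equation}\label{coef}
\|h\|_{X_0}+\|(\pa h,b)\|_{X_1\cap Y_1}+\|(\pa_th,c,c')\|_{X_2\cap Y_2}\lesssim\eta.
\end{equation}

\begin{proposition}\label{p:lin}
The following hold with constants independent of $I$.
\begin{enumerate}
\item[(a)] If $k\in\{1,2\}$, $u\in X_1\cap X_k$ and $\pa_tu\in L^\infty_t\B_3$, then
\[
\|u\|_{X_k}\lesssim\|u(0)\|_{\B_k}+\|Lu\|_{N_k}.
\]
\item[(b)] For $u_0\in\B_1$ there is a unique $u\in X_1$ with $Lu=0$ and $u(0)=u_0$. It satisfies $\|u\|_{X_1}+\|\pa_tu\|_{X_3}\lesssim\|u_0\|_{\B_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We regard $u_\rho$ as a $\rho$-wave for the metric $\Id+h_{\ll\rho}$. Its source is
\[
f^{(\rho)}=P_\rho(Lu-\mathcal Pu)-\pa P_\rho(h_{\gtrsim\rho}\pa u)-\pa[P_\rho,h_{\ll\rho}]\pa u.
\]
We bound $\mathcal Pu$ by \eqref{src}, and the second term by \eqref{high} with $h\in Z_0$. The commutator has spectrum in $|\xi|\sim\rho$, and the mean value theorem gives
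\[
|[P_\rho,h_{\ll\rho}]\pa u|\lesssim(\pa h)^\sharp_\rho\,M_\rho u_{\sim\rho}.
\]
So \eqref{low} applies to it. Altogether,
\begin{equation}\label{fsum}
\sum_\rho\omega_\rho\rho^{\frac d2-k}\|f^{(\rho)}\|_{S_\rho^*}\lesssim\|Lu\|_{N_k}+\eta\|u\|_{X_k}.
\end{equation}
The mass identity, together with the $Y$ bounds for $\pa h$ and $\pa_th$, gives
\begin{equation}\label{size}
[u_\rho]_\rho^2\lesssim\|u_\rho(0)\|_{L^2_x}^2+\|f^{(\rho)}\|_{S^*_\rho}\|u_\rho\|_{S_\rho}+\eta\|u_\rho\|_{S_\rho}^2.
\end{equation}
So far we have not used (S4). It gives $\|u_\rho\|_{S_\rho}\le2[u_\rho]_\rho$, and therefore $\|u_\rho\|_{S_\rho}\lesssim\|u_\rho(0)\|_{L^2_x}+\|f^{(\rho)}\|_{S_\rho^*}$. Now sum over $\rho$ and absorb the last term of \eqref{fsum}.

(b) If $u\in X_1$ and $Lu=0$, then $\|\pa_tu\|_{X_3}\lesssim\|u\|_{X_1}$ by Lemma \ref{l:alg}. So uniqueness follows from (a).

For existence, replace $h$, $\mathcal P$ and $u_0$ by $P_{\le\Lambda}h$, $P_{\le\Lambda}\mathcal P$ and $(P_{\le\Lambda}-P_{\le1/\Lambda})u_0$. The new metric is real, symmetric and uniformly elliptic, and it and its time derivative have bounded spatial derivatives of all orders. For such metrics $\I\pa_t+\pa g\pa$ has a propagator that is bounded on every $H^n$ \cite{Kato}. Since $\B_1\subset L^d$ and $\B_2\subset L^{d/2}$, the operator $P_{\le\Lambda}\mathcal P$ is bounded from $H^2$ to every $H^n$.

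Hence there is a solution $u^\Lambda\in C(I;H^\infty)$, and $u^\Lambda\in X_1$ by \eqref{flat}. The proof of (a) applies to the regularized operator and gives $\|u^\Lambda\|_{X_1}\lesssim\|u_0\|_{\B_1}$. Along a subsequence, $(u^\Lambda,\pa u^\Lambda)$ converges weak-$*$ in $L^\infty_t(L^d\times L^{d/2})$. The limit solves the Cauchy problem, and it obeys the same bound by (S1).
\end{proof}

Equation \eqref{schr} can be written $L_\psi\psi=0$, where $L_\psi$ is the operator above with
\begin{equation}\label{bc}
\begin{gathered}
b^\beta=-\pa_\alpha h^{\alpha\beta}-\I(V-2A)^\beta,\\
c=-B-A_\alpha A^\alpha+V_\alpha A^\alpha+\tfrac12\lambda^\gamma_\sigma\bar\lambda^\sigma_\gamma,\qquad c'=-\tfrac12\lambda^\gamma_\sigma\lambda_\gamma^\sigma.
\end{gathered}
\end{equation}

\section{Elliptic estimates}

From now on $V$ and $A$ carry upper indices unless an index is displayed. We write $a$ for any analytic function of $h$ with $a(0)=0$. We write $\Q_n$ for any finite sum of terms $q(h)w_1\cdots w_p$ of total degree $n$. Here $q$ is analytic, $p\ge2$, and each $w_i$ is a component of $\lambda,\bar\lambda,\pa h,V,A$ or a first derivative of one.

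\subsection{The elliptic system at a fixed time}

\begin{proposition}\label{p:ell}
If $\|\psi\|_{\B_1}\le\eta$, then \eqref{ell} has a solution with
\[
\|h\|_{\B_0}+\|(\lambda,V,A)\|_{\B_1}+\|B\|_{\B_2}\lesssim\|\psi\|_{\B_1}.
\]
It is Lipschitz in $\psi$ in these norms, and it comes from an immersion and a frame satisfying \eqref{gauge}. It is the only solution with $\|h\|_{\B_0}+\|(\lambda,V,A)\|_{\B_1}\le\eta_0$ and $B\in\B_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the immersion.} Write $F_\alpha=e_\alpha+p_\alpha$, where $(e_i)$ is the standard basis of $\R^{d+2}$. For small $p$, let $m_0(p)$ be the frame obtained by Gram--Schmidt from the normal projections of $e_{d+1}$ and $e_{d+2}$. Put $m=e^{\I\theta}m_0(p)$ and $\Phi=(p,\theta)$. Then $h$ and $m$ are analytic functions of $\Phi$. Moreover $A_\alpha+\pa_\alpha\theta$ is linear in $\pa_\alpha p$, with analytic coefficients that vanish at $p=0$. We solve
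\begin{equation}\label{frame}
\pa_\alpha F_\beta=\pa_\beta F_\alpha,\qquad g^{\alpha\beta}\pa_\alpha F_\beta=\Re(\psi\bar m),\qquad\pa_\alpha(\sg^{\alpha\beta}A_\beta)=0,
\end{equation}
or equivalently
\[
p_\gamma=\pa_\gamma\Delta^{-1}\big(\Re(\psi\bar m)-h^{\alpha\beta}\pa_\alpha p_\beta\big),\qquad\theta=\Delta^{-1}\pa_\alpha\big(\sg^{\alpha\beta}A_\beta+\pa_\alpha\theta\big).
\]
Treating $\psi$ as a real vector, this has the form
\begin{equation}\label{Phi}
\Phi=\cR_{-1}\big(a_0(\Phi)\psi+a_1(\Phi)\pa\Phi\big),\qquad a_0,a_1\text{ analytic},\quad a_1(0)=0.
\end{equation}
By Lemma \ref{l:alg}, the right side is a contraction on a small ball of $\B_0$. This gives a solution $\Phi$, Lipschitz in $\psi$.

The first equation in \eqref{frame} makes $F_\alpha$ the derivative of a $C^1$ immersion. The tangential part of the second says that the coordinates are harmonic. Its normal part says that $g^{\alpha\beta}\lambda_{\alpha\beta}=\psi$. The identities \eqref{GCR} hold by mollification of $\Phi$. All products involved have degree at most $4$, so Lemma \ref{l:alg}(a) justifies this and the usual derivation of the equations for $\lambda,g,A$ in \eqref{ell}.

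\emph{Step 2: $V$ and $B$.} The metric equation, the div-curl system for $A$ contained in \eqref{GCR} and \eqref{gauge}, and the equations \eqref{VB} take the form
\begin{equation}\label{form}
\begin{aligned}
h&=\cR_{-2}(a\,\pa^2h+\Q_2),\\
w&=\cR_{-1}(a\,\pa w+\Q_2)\qquad\text{for }w=\pa h,\ A,\ V,\\
B&=\cR_{-1}(a\,\pa B+\Q_3).
\end{aligned}
\end{equation}
For $V$, note that the linear part of $\pa_\alpha\dot\sg^{\alpha\beta}$ is $-\Delta V^\beta$. In the equation for $h$, the term $\Q_2$ involves only $h$ and $\lambda$. The equations for $V$ and $B$ are linear with small coefficients. We solve them, in this order, by contraction in $\B_1$ and $\B_2$.

\emph{Step 3: uniqueness.} Apply the Hodge identity to the first line of \eqref{ell}. Then each unknown $w$ in \eqref{ell} satisfies an equation $\Delta w=\cdots$. Apart from the term $\pa^2\psi$ in the equation for $\lambda$, the right side is at least quadratic and has degree at most $4$. By Lemma \ref{l:alg}(a), the norm of the difference of $(h,\lambda,V,A)$ for two small solutions is at most $C\eta_0$ times itself, so it vanishes. The linear equation for $B$ then has only one solution in $\B_2$.
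\end{proof}

\subsection{The geometric evolution equations}
Let $\delta$ denote the difference between the quantities attached to two functions $\psi$ and $\psi'$. For $D=\delta$, \eqref{Phi} gives
\begin{equation}\label{DPhi}
D\Phi=\cR_{-1}\big(a_0D\psi+(Da_0)\psi+a_1\pa D\Phi+(Da_1)\pa\Phi\big).
\end{equation}
Here $Da_i$ is $D\Phi$ multiplied by an analytic function of $\Phi$ and $\Phi'$. The last three terms act on $D\Phi$ by an operator of norm $O(\eta)$ on $\B_0$, $\B_1$ and $\B_2$. The Neumann principle gives $\|\delta\Phi\|_{\B_2}\lesssim\|\delta\psi\|_{\B_3}$.

Suppose now that $\psi\in C(I;\B_1)$ is small and $\pa_t\psi\in L^\infty_t\B_3$. Applying this bound to difference quotients in time, we find that $\pa_t\Phi\in L^\infty_t\B_2$. It is the unique solution in that space of \eqref{DPhi} with $D=\pa_t$.

\begin{proposition}\label{p:geo}
Every solution of \eqref{schr}--\eqref{ell} satisfies \eqref{evol}. Moreover,
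\begin{equation}\label{dtF}
\pa_tF_\alpha=\pa_\alpha\big(\Re(\I\psi\bar m)+V^\gamma F_\gamma\big),\qquad\pa_t\mathbf n_1\cdot\mathbf n_2=B.
\end{equation}
\end{proposition}

\begin{proof}
The equation gives $\pa_t\psi\in C(I;\B_3)$. At a fixed time, let $\dot\Phi\in\B_2$ be the variation of $\Phi$ prescribed by the right sides of \eqref{dtF}. The variations of $g$, $A$ and $\lambda$ along $\dot\Phi$ are given by \eqref{evol}. Indeed, these are identities for smooth $(\Phi,V,B)$ in any gauge, and they extend to $\B_0\times\B_1\times\B_2$ by continuity.

By \eqref{VB}, both expressions in \eqref{gauge} have zero variation along $\dot\Phi$. By \eqref{schr}, the variation of $g^{\alpha\beta}\lambda_{\alpha\beta}$ equals $\pa_t\psi$. Hence $\dot\Phi$ solves the linearization of \eqref{frame} with source $\pa_t\psi$, which is \eqref{DPhi}. Uniqueness gives $\dot\Phi=\pa_t\Phi$.
\end{proof}

\subsection{Space-time estimates}

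\begin{proposition}\label{p:st}
Let $\|\psi\|_{X_1},\|\psi'\|_{X_1}\le\eta$.
\begin{enumerate}
\item[(a)] If $\|\pa_t\psi\|_{X_3}\le\eta$, the coefficients of $L_\psi$ satisfy \eqref{coef}. The hypothesis on $\pa_t\psi$ is needed only for the bounds on $\pa_th$.
\item[(b)] $\|(L_\psi-L_{\psi'})u\|_{N_2}\lesssim\|\psi-\psi'\|_{X_2}\|u\|_{X_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: bounds in $X_k$.} The products in \eqref{Phi}, \eqref{form} and \eqref{DPhi} have degree at most $3$. By Lemma \ref{l:alg}(b), the same contractions therefore run in the spaces $X_k$, and
\[
\|(\Phi,h)\|_{X_0}+\|(\lambda,V,A)\|_{X_1}+\|B\|_{X_2}\lesssim\|\psi\|_{X_1}.
\]
Apply the Neumann principle to \eqref{DPhi} and to the equation for $\delta V$. Recalling that $h,\lambda,A$ are explicit functions of $\Phi$ and $\pa\Phi$, we obtain
\[
\|\delta h\|_{X_1}+\|\delta(\lambda,V,A)\|_{X_2}\lesssim\|\delta\psi\|_{X_2},\qquad\|\pa_th\|_{X_2}+\|\pa_t\lambda\|_{X_3}\lesssim\|\pa_t\psi\|_{X_3}.
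\]

\emph{Step 2: bounds in $Y_k$.} Apply $\delta$ to \eqref{form}, and apply $\pa_t$ to its first line. The resulting equations are
\[
Dw=\cR_{-l}\big(a\,\pa^lDw+(Da)\pa^lw+D\Q_n\big).
\]
Each of $\Q_n$, $(Da)\pa^lw$ and $D\Q_n$ is a sum of products $X_j\cdot X_{j'}$ with $j,j'\ge1$ and $j+j'\le4$. To see this, split off one factor of positive degree and apply Lemma \ref{l:alg}(b) to the rest, whose degree is at most $3$. Lemmas \ref{l:quad} and \ref{l:ell} now bound the following quantities in $Y_k$:
\[
\begin{array}{c|cccccc}
&\pa h,V,A&B&\pa_th&\delta h&\delta V,\delta A&\delta B\\\hline
k&1&2&2&1&2&3\\
l&1&1&2&2&1&1
\end{array}
\]
The bound is $O(\eta)$ in the first three columns and $O(\|\delta\psi\|_{X_2})$ in the last three. The last column uses Lemma \ref{l:ell}(b).

By \eqref{bc}, $c+B$ and $c'$ are of type $\Q_2$. So Lemma \ref{l:quad} with $l=0$ applies to them and to their differences. This proves (a), and it gives
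\[
\|\delta h\|_{Y_1}+\|\delta b\|_{Y_2}+\|(\delta c,\delta c')\|_{Y_3}\lesssim\|\delta\psi\|_{X_2}.
\]
Since $(L_\psi-L_{\psi'})u=\pa(\delta h\,\pa u)+\delta b\cdot\pa u+\delta c\,u+\delta c'\,\bar u$, part (b) follows from \eqref{src}.
\end{proof}

\section{Global well-posedness in the critical Besov space}

We prove Theorem \ref{thm} and Corollary \ref{cor}. Throughout, $I\ni0$ is a compact interval. We first note that
\begin{equation}\label{fin}
w\in X_1,\quad\pa_tw\in X_3,\quad w(0)\in\B_2\quad\Longrightarrow\quad w\in X_2.
\end{equation}
For frequencies $\mu\ge1$ this is clear. For $\mu<1$, \eqref{flat} gives $\|w_\mu\|_{S_\mu}\lesssim\|w_\mu(0)\|_{L^2_x}+C_w|I|\mu^{3-d/2}$, which suffices.

\subsection{Existence}\label{s:ex}
Fix a weight $\omega$ and suppose $\|\psi_0\|_{\B_1}\le2\varepsilon$. Let
\[
\mathcal K=\{\psi:\ \psi(0)=\psi_0,\ \|\psi\|_{X_1}+\|\pa_t\psi\|_{X_3}\le\eta\}.
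\]
By \eqref{flat}, $\mathcal K$ contains $e^{\I t\Delta}\psi_0$. By \eqref{fin} and (S1), it is a complete metric space for the distance $\|\psi-\psi'\|_{X_2}$.

For $\psi\in\mathcal K$, let $u$ solve $L_\psi u=0$ with $u(0)=\psi_0$. Propositions \ref{p:lin} and \ref{p:st} give
\begin{equation}\label{bound}
\|u\|_{X_1}+\|\pa_tu\|_{X_3}\lesssim\|\psi_0\|_{\B_1},
\end{equation}
so $u\in\mathcal K$. If $u'$ corresponds to $\psi'$, then $L_\psi(u-u')=(L_{\psi'}-L_\psi)u'$. The same propositions give
\[
\|u-u'\|_{X_2}\lesssim\varepsilon\|\psi-\psi'\|_{X_2}.
\]
Thus $\psi\mapsto u$ has a unique fixed point $\psi\in\mathcal K$. It lies in $C(I;\B_1)$, because each $\psi_\mu$ is continuous in time and the dyadic series converges uniformly.

No constant depends on $I$ or $\omega$. Restricting to a smaller interval, or replacing $\omega$ by $1$, does not increase the norms. So all these fixed points agree, and they define a global solution satisfying \eqref{bound} on $\R$. Property (S3) gives \eqref{class} with $c_\rho=C\rho^s\|\psi_\rho\|_{S_\rho}$. Together with Propositions \ref{p:ell} and \ref{p:geo}, this proves (i).

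\subsection{Uniqueness}
Take $\omega=1$, and let $\psi$ be any solution as in (ii). It suffices to show that $\psi\in\mathcal K$. Put
\[
\cI'(f,z)^2=\sup_{R>0}R^{-3}\iiint_{|x-y|\le R}|f(t,x)|^2|z(t,y)|^2\ \sim\ \sup_\mu\mu^{3-d}\|M_\mu f\cdot z\|_{L^2}^2.
\]
This symmetric quantity satisfies (I1), since $K_\mu*K_\nu\lesssim K_{\min(\mu,\nu)}$. It satisfies (I2) for $l=0,1$, since the sum is then geometric. By \eqref{class}, the construction of Lemma \ref{l:polar} applies to $\cI'$ and the one-element sets $\{\rho^s\psi_\rho/c_\rho\}$; we omit those $\rho$ for which $c_\rho=0$. We mark the resulting spaces with a prime. Then $\|\psi\|_{X_1'}\le2\varepsilon_1$, and Section \ref{s:non} holds for the primed spaces when $l\le1$.

In the proof of \eqref{coef}, the value $l=2$ was used only for $\pa_th$. For an actual solution, Proposition \ref{p:geo} gives instead
\[
\pa_th=q(h)\pa V+\Q_2.
\]
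Here $\pa V\in Y_2'$, and $T_{q(h)-q(0)}$ is bounded on $Y_2'$. The remaining terms are covered by Lemmas \ref{l:alg} and \ref{l:quad} with $l=0$. So \eqref{coef} holds in the primed spaces.

Consequently \eqref{fsum} and \eqref{size} hold for $u=\psi$, with primed norms in place of $S$, $S^*$ and $X$. They give $\sum\rho^s[\psi_\rho]_\rho\lesssim\varepsilon_1$. Therefore $\|\psi\|_{X_1}\lesssim\varepsilon_1$, and the equation gives $\|\pa_t\psi\|_{X_3}\lesssim\varepsilon_1$. Thus $\psi\in\mathcal K$, which proves (ii).

\begin{remark}\label{r:class}
The solutions considered in \cite[Section 9]{LSZZ} obey \eqref{class} with $\sum c_\rho\lesssim\varepsilon$. The first bound in \eqref{class} is their energy bound. For $\mu\ll\rho$ and $R\ge1/\mu$, the second follows by squaring their directional bilinear bound and integrating over translations of length at most $R$ in that direction. Smaller $R$ add nothing, since $|\psi_\mu|\lesssim M_\mu\psi_\mu$. For $\mu\sim\rho$ it follows from their $L^4_{t,y}L^2_z$ bound, $y\in\R^3$, by Young's inequality in $y$.

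Also, by \eqref{flat}, a solution with $(\I\pa_t+\Delta)\psi\in L^1_t\dot B^s_{2,1}$ and small data obeys \eqref{class} on short intervals. Hence (ii), applied repeatedly, covers all regular solutions.
\end{remark}

\subsection{Higher regularity and continuous dependence}\label{s:cont}
For (iv), let $\sigma>0$. Apply \eqref{bound} with $\omega_\mu=\max(1,\mu/\Lambda)^\sigma$, where $\Lambda$ is chosen so that $\Lambda^{-\sigma}\|\psi_0\|_{\dot B^{s+\sigma}_{2,1}}=\|\psi_0\|_{\dot B^s_{2,1}}$.

For (iii), take $\omega=1$. A difference that is small in $\B_1$ need not belong to $\B_2$, so we split it. Let
\[
\psi_0-\psi_0'=\phi_1+\phi_2,\qquad\|\phi_1\|_{\B_1}\le2\varepsilon,\quad\phi_2\in\B_2.
\]
Let $w_1$ solve $L_\psi w_1=0$ with $w_1(0)=\phi_1$. Put $\psi''=\psi'+w_1$ and $w_2=\psi-\psi''$. Then $w_2\in X_2$ by \eqref{fin}, and
\[
L_\psi w_2=(L_{\psi'}-L_{\psi''})\psi'+(L_{\psi''}-L_\psi)\psi'.
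\]
By Proposition \ref{p:ell} and Lemma \ref{l:alg}(a), the first term has $\B_2$ norm $\lesssim\|w_1\|_{\B_1}\|\psi'\|_{\B_0}$ at each time. By Proposition \ref{p:st}(b), the second has $N_2$ norm $\lesssim\varepsilon\|w_2\|_{X_2}$. Proposition \ref{p:lin} now shows that $\psi-\psi'=w_1+w_2$, with
\begin{equation}\label{stab}
\|w_1\|_{X_1}\lesssim\|\phi_1\|_{\B_1},\qquad\|w_2\|_{X_2}\lesssim\|\phi_2\|_{\B_2}+|I|\,\|\psi'\|_{L^\infty_t\B_0}\|\phi_1\|_{\B_1}.
\end{equation}
When $\phi_1=0$ the last term is absent, and we obtain the Lipschitz bound in (iii).

Now let $\psi_0^n\to\psi_0$ in $\B_1$, all with norm at most $\varepsilon$. Let $\psi^\Lambda$ be the solution with data $P_{\le\Lambda}\psi_0$. By (iv), $\psi^\Lambda\in L^\infty_t\B_0$. Compare $\psi^n$ and $\psi$ with $\psi^\Lambda$ through \eqref{stab}, taking $\phi_2=P_{>\Lambda}\psi_0$. For fixed $R$ this gives
\[
\limsup_{n\to\infty}\|P_{\le R}(\psi^n-\psi)\|_{X_1}\lesssim R/\Lambda.
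\]
Since $\Lambda$ is arbitrary, the limit is zero.

Finally, the data form a compact set. So there is an admissible weight with $\omega_\mu\to\infty$ as $\mu\to\infty$ for which all of them have norm at most $2\varepsilon$. By \eqref{bound}, the unweighted $X_1$ norms of $P_{>R}\psi^n$ and $P_{>R}\psi$ are $O(\varepsilon/\omega_R)$. Hence $\psi^n\to\psi$ in $X_1$, and so in $C(I;\dot B^s_{2,1})$. The elliptic variables converge by Proposition \ref{p:ell}. This completes the proof of Theorem \ref{thm}. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $F(0)$ be a primitive of $F_\alpha(0)$, and set
\[
F(t)=F(0)+\int_0^t\big(\Re(\I\psi\bar m)+V^\gamma F_\gamma\big)\,dt'.
\]
By \eqref{dtF}, $\pa_\alpha F=F_\alpha$ at all times. So $F$ satisfies \eqref{vel} and \eqref{gauge}, and hence \eqref{smcf}. \qed

\appendix
\section{Interaction Morawetz estimate}\label{app}

We prove Proposition \ref{p:mor}. By symmetry, homogeneity and scaling, we may assume $\mu=1\le\rho$ and $[v]_1=[z]_\rho=1$. We must show that $\cI(v,z)^2\lesssim\rho^{-1}$. We work on the intersection of the two time intervals.

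Let $(g,f)$ and $(\tilde g,\tilde f)$ be the metrics and sources of $z$ and $v$. On $\R^{2d}$, put
\[
U(x,y)=z(x)v(y),\qquad\mathbf G=\operatorname{diag}(g(x),\tilde g(y)),\qquad\mathcal L=\pa_j\mathbf G^{jk}\pa_k,
\]
where Latin indices run from $1$ to $2d$. Then
\[
(\I\pa_t+\mathcal L)U=\mathsf f:=f(x)v(y)+z(x)\tilde f(y).
\]
Let $\varphi(x,y)=\langle x-y\rangle$ and $\zeta=\mathbf G\pa\varphi$, and define
\[
\Pi(t)=\int\Im(\bar U\,\zeta\cdot\pa U)\,dx\,dy.
\]
All derivatives of $\varphi$ of positive order are bounded, so $|\Pi|\lesssim\rho$. The operator $\mathcal A=2\zeta\cdot\pa+\mathcal L\varphi$ is skew-adjoint. Therefore
\[
\Pi'=\int\Im(\bar U\,\pa_t\zeta\cdot\pa U)+\Re\big((\bar{\mathsf f}-\mathcal L\bar U)\mathcal AU\big).
\]
Integrating by parts, we obtain
\begin{equation}\label{vir}
\Pi'=\int2\,\pa_j\pa_k\varphi\,\Re\big((\mathbf G\pa U)^j\overline{(\mathbf G\pa U)^k}\big)-\tfrac12(\mathcal L^2\varphi)|U|^2+\mathcal E,
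\end{equation}
where
\begin{align*}
\mathcal E={}&\big(2\mathbf G^{jk}\pa_j\mathbf G^{ln}\pa_n\varphi-\zeta^j\pa_j\mathbf G^{kl}\big)\Re(\pa_k\bar U\pa_lU)\\
&+\Im(\bar U\,\pa_t\zeta\cdot\pa U)+\Re(\bar{\mathsf f}\,\mathcal AU).
\end{align*}

\emph{The error.} Since $\mathbf G$ is block diagonal, a derivative of $g$ in $\mathcal E$ is paired only with derivatives of $z$, and likewise for $\tilde g$ and $v$. Also $|\mathcal AU|\lesssim\rho\,M_\rho z\,M_1v$. Hence
\begin{align*}
|\mathcal E|\lesssim{}&\rho\big((\rho|\pa g|+|\pa_tg|)M_\rho z+|f|\big)M_\rho z\,(M_1v)^2\\
&+\rho\big((|\pa\tilde g|+|\pa_t\tilde g|)M_1v+|\tilde f|\big)M_1v\,(M_\rho z)^2.
\end{align*}
By the definition of size, $\iiint|\mathcal E|\lesssim\rho$.

\emph{The Hessian term.} The Hessian of $\langle x\rangle$ is at least $\langle x\rangle^{-3}\Id$. So the first term in \eqref{vir} is at least $2\langle x-y\rangle^{-3}|W|^2$, where
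\[
W=v(y)\,(g\,\pa z)(x)-z(x)\,(\tilde g\,\pa v)(y).
\]

\emph{The fourth-order term.} We have $|\pa^4\langle x\rangle|\lesssim\langle x\rangle^{-3}$ and
\[
-\Delta^2\langle x\rangle=\frac{(d-1)(d-3)}{\langle x\rangle^3}+\frac{6(d-3)}{\langle x\rangle^5}+\frac{15}{\langle x\rangle^7}.
\]
The terms of $\mathcal L^2\varphi$ in which no metric is differentiated add up to $4(\Delta^2\langle\cdot\rangle)(x-y)+O(\eta_0)\langle x-y\rangle^{-3}$. For small $\eta_0$, they contribute at least $\langle x-y\rangle^{-3}|U|^2$ to \eqref{vir}.

In the other terms, between one and three derivatives fall on the metrics. By the spectral support of the metrics, these terms are
\[
O\big(\rho^2(K_\rho*|\pa g|)(x)+(K_1*|\pa\tilde g|)(y)\big).
\]
Their integral against $|U|^2$ is $O(\rho)$, again by the definition of size.

\emph{Conclusion.} Write $\|\cdot\|_*$ for the norm of $L^2(\langle x-y\rangle^{-3}dx\,dy\,dt)$. Integrating \eqref{vir} in time gives
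\[
\|W\|_*^2+\|U\|_*^2\lesssim\rho.
\]
We have $|z|\lesssim\rho^{-1}M_\rho(\pa z)$ and $|\pa v|\lesssim M_1v$. Also $K_\nu*\langle\cdot\rangle^{-3}\lesssim\langle\cdot\rangle^{-3}$ for $\nu\ge1$. It follows that
\[
\rho\|U\|_*\lesssim\|v\,\pa z\|_*\lesssim\|W\|_*+\|z\,\pa v\|_*\lesssim\|W\|_*+\|U\|_*\lesssim\rho^{1/2}.
\]
Finally, $|v|\lesssim M_1v$ and $K_1*|\cdot|^{-3}\lesssim\langle\cdot\rangle^{-3}$. Therefore $\cI(v,z)\lesssim\|U\|_*\lesssim\rho^{-1/2}$. \qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bej} I. Bejenaru, A new resolution space for nonlinear Schr\"odinger equations and applications, arXiv:2606.13927.

\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg--de Vries equation, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).

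\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. 62 (2009).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004).

\bibitem{Dod} B. Dodson, Global well-posedness for the Schr\"odinger map problem with small Besov norm, arXiv:1701.08195.

\bibitem{Has} H. Hasimoto, A soliton on a vortex filament, J. Fluid Mech. 51 (1972).

\bibitem{HLT} J. Huang, Z. Li and D. Tataru, Global regularity of skew mean curvature flow for small data in $d\ge4$ dimensions, Int. Math. Res. Not. (2024).

\bibitem{HT} J. Huang and D. Tataru, Local well-posedness of skew mean curvature flow for small data in $d\ge4$ dimensions, Comm. Math. Phys. 389 (2022), 1569--1645.

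\bibitem{IT} M. Ifrim and D. Tataru, Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions, arXiv:2404.09970.

\bibitem{Kato} T. Kato, Linear evolution equations of ``hyperbolic'' type, I, J. Fac. Sci. Univ. Tokyo 17 (1970); II, J. Math. Soc. Japan 25 (1973).

\bibitem{Khe} B. Khesin, Symplectic structures and dynamics on vortex membranes, Mosc. Math. J. 12 (2012).

\bibitem{LSZZ} N.-A. Lai, J. Shao, Z. Zhang and Y. Zhou, Global well-posedness in the critical Besov space of the skew mean curvature flow in $\R^d$: $d\ge5$, arXiv:2505.03609.

\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, Quasilinear Schr\"odinger equations II: small data and cubic nonlinearities, Kyoto J. Math. 54 (2014).

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{SZZ} J. Shao, Z. Zhang and Y. Zhou, Global well-posedness in the critical Besov space of the skew mean curvature flow in $\R^d$: $d\ge3$, arXiv:2611.39286.

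\bibitem{So} C. Song, Local existence and uniqueness of skew mean curvature flow, J. Reine Angew. Math. 776 (2021).

\bibitem{SS} C. Song and J. Sun, Skew mean curvature flow, Commun. Contemp. Math. 21 (2019).

\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, Int. Math. Res. Not. (2001).

\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, The nonlinear Schr\"odinger equation with combined power-type nonlinearities, Comm. Partial Differential Equations 32 (2007).

\end{thebibliography}

\end{document}
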